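# A kinematic endpoint for soft displaced leptons at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for soft displaced leptons suppress heavy-flavor decays by demanding two leptons, which is costly for compressed dark sectors. We show that one track suffices. Let $K=p_T|d_0|/r_h$, where $d_0$ is the transverse impact parameter and $r_h$ is the radius of the innermost hit. For tracks with $p_T>6$ GeV and a hit in the ATLAS pixel barrel, we prove that every decay cascade of known particles gives $K<3.27$ GeV, whatever the production rates, lifetimes and decay modes. Leptons from dark partners with a mass splitting of 10–20 GeV extend well beyond this endpoint, and we bound their rate from below analytically. With an existing single-muon trigger and an assumed efficiency of 30%, the two dark matter benchmarks to which the analysis of Blekman et al. was insensitive give at least 15 and 68 events in 140 fb$^{-1}$. If instrumental backgrounds can be removed, data already analyzed by ATLAS probe a mass splitting of 20 GeV at a mass of 380 GeV, where the present limit requires 40 GeV.

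## 1 Introduction

Dark matter with feeble couplings can obtain its relic abundance by co-annihilation or co-scattering with a slightly heavier partner [1, 2]. A partner with electroweak charge is produced copiously at the LHC. The small coupling delays its decay, and the small mass splitting leaves little energy for visible particles.

Blekman, Desai, Filimonova, Sahasransu and Westhoff proposed to search for such partners with a displaced electron and a displaced muon, both with $p_T>20$ GeV [3]. They used a neural network to reduce the heavy-flavor (HF) background. For purely leptonic decays they projected sensitivity to decay lengths from 1 mm to 1 m. Their two dark matter benchmarks remained out of reach, because it is rare for both partners to decay leptonically and for both leptons to pass the threshold.

ATLAS has since carried out a two-lepton search for this model [4], using a new trigger on single displaced muons. Dropping the second lepton would recover much of the signal, but it exposes the search to the HF background. In a recent analysis with one displaced muon and a displaced vertex, HF decays remain the largest background even after tight isolation and a cut $|d_0|>2$ mm [5].

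In this work, we remove this background by kinematics. The underlying idea comes from emulsion experiments. CHORUS rejected strange-particle decays with a cut on the daughter's momentum transverse to its parent [6]. When the parent was unseen, DONUT used a minimum kink angle, obtained by placing the decay at the last possible point [7]. We apply this construction to the first pixel hit and show that the resulting endpoint holds for arbitrary cascades in a solenoid field. We then derive a lower bound on the signal beyond the endpoint. To our knowledge, neither result has been obtained before.

We use no simulation. The endpoint and the acceptance inequalities are proved under stated idealizations. The mass reach is a projection, since it also depends on detector efficiencies and instrumental backgrounds.

Sec. 2 defines the signal and Sec. 3 derives the endpoint. We bound the signal rate in Sec. 4, give predictions in Sec. 5 and conclude in Sec. 6.

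## 2 Displaced muons from compressed dark sectors

### 2.1 Decay kinematics

We consider Drell–Yan production of a pair of wino-like fermions $\chi^\pm$ with mass $m_c$ and proper decay length $c\tau_c$. One of them decays as $\chi^\pm\to\chi^0\mu^\pm\nu$, with mass splitting $\Delta m$. We place no requirement on the other.

In the singlet–triplet model of Refs. [3, 8] the dark current is vector-like. At leading order in $\Delta m/m_c$ and $\Delta m^2/m_W^2$, and for massless leptons, the squared amplitude is proportional to $E_\mu E_\nu(1+\cos\theta_{\mu\nu})$ for any partner spin. The muon is therefore isotropic in the rest frame, with spectrum

$$
dP=30\,x^2(1-x)^2\,dx\,\frac{d\Omega}{4\pi},\qquad x=\frac{E_\mu}{E_0},\qquad E_0=\Delta m-\frac{\Delta m^2}{2m_c}. \tag{1}
$$

We keep the exact endpoint $E_0$ and neglect the other recoil corrections. Signal trajectories inside the pixel detector are treated as straight.

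Let $\varphi$ be the azimuthal angle between the muon and the partner, and let $k=p_T\sin\varphi$. This momentum component is perpendicular to the partner's motion, so it is the same in the rest frame. There it is uniform in $[-E_\mu,E_\mu]$. For any production mechanism,

$$
P(|k|>aE_0)=30\int_a^1 x(x-a)(1-x)^2\,dx=(1-a)^4\left(1+\tfrac32a\right)\equiv G(a). \tag{2}
$$

For $\Delta m=20$ GeV, more than half of the muons have $|k|>3.5$ GeV. No known long-lived particle is heavy enough to produce such a value.

### 2.2 Benchmark points

The dark matter benchmarks of Ref. [3] are

$$
(m_c,\Delta m,c\tau_c)=(324\text{ GeV},\,20\text{ GeV},\,2\text{ cm})\quad\text{and}\quad(220\text{ GeV},\,20\text{ GeV},\,3\text{ cm}).
$$

Their $e\mu$ branching ratios, $2\mathcal B_\mu^2=0.025$ and $0.014$, correspond to $\mathcal B_\mu=0.11$ and $0.084$ per partner. For other points we take $\mathcal B_\mu=0.11$ for decays through a $W$ boson and $\mathcal B_\mu=0.5$ for purely leptonic decays.

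## 3 Background from standard-model decays

### 3.1 Previous searches

After its neural network cut, Ref. [3] expects 1.1 and 4.0 events for the two benchmarks in 140 fb$^{-1}$, with an HF background of up to 2700 events. Its cleanest region contains 0.64 and 2.7 signal events and up to 14 background events. For purely leptonic decays it quotes a mass reach of 640 GeV with 300 fb$^{-1}$.

The strongest displaced-lepton limits on this model that we know of are from ATLAS [4], whose low-threshold regions use 56.3 fb$^{-1}$. They exclude masses up to 380 GeV at $\Delta m=40$ GeV, and splittings down to 17 GeV at $m_c=100$ GeV. The scan in mass and splitting assumes $c\tau_c=9$ cm. The CMS two-lepton search has thresholds of 35 GeV or more [9].

Two other signatures are complementary. A CMS search for soft displaced vertices constrains long-lived neutral winos with similar splittings [10], but it needs a vertex with several tracks. Disappearing tracks constrain the singlet–triplet model where the partner has a sizeable decay rate into a soft pion [11], as it does in the second benchmark.

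### 3.2 A single decay

Let a particle of mass $m\le M$ and transverse momentum $\vec P_T$ decay into a daughter and any number of other particles. Let the daughter have $p_T>M/2$, and define $\sin\theta=M/(2p_T)$. We claim that the azimuthal angle $\delta$ between parent and daughter and the parent's momentum satisfy

$$
|\delta|\le\theta,\qquad P_T\ge p_T\cos^2\theta. \tag{3}
$$

In the rest frame, the system recoiling against the daughter has energy at least $p^*$. Hence $p^*\le E^*\le m-p^*$, or equivalently $|E^*-m/2|\le m/2-p^*$. In particular, $p_T|\sin\delta|\le p^*\le M/2$.

The laboratory frame is reached by a transverse boost with $\gamma=\sqrt{1+P_T^2/m^2}$, followed by a longitudinal boost that leaves transverse momenta unchanged. Thus

$$
\left|\vec p_T-\tfrac12\vec P_T\right|\le\gamma p^*+\frac{P_T}{m}\left|E^*-\frac m2\right|\le\frac{\gamma m}{2}.
$$

Squaring gives $P_T\cos\delta\ge p_T-m^2/(4p_T)\ge p_T\cos^2\theta>0$. Together with the bound on $\sin\delta$, this proves Eq. (3).

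### 3.3 Cascades in a solenoid field

Consider a chain $a_1\to a_2\to\dots\to a_n$, where $a_1$ starts on the beam line and $a_{i+1}$ is one of the decay products of $a_i$. All masses are at most $M$, and all charges are at most $Ze$ in magnitude. Each particle flies for an arbitrary time in a uniform axial field $B$. The last particle is observed, with transverse momentum $p_T>M/2$. With $\theta$ as above, define

$$
\bar\omega=\frac{ZeB}{p_T\cos^2\theta},\qquad \sin\psi(r)=\frac{\bar\omega r}{2}.
$$

Suppose that $\theta+\psi(r)<\pi/4$ throughout the tracker. We show that the chain then moves outward monotonically, and that a hit of $a_n$ at radius $r_h$ obeys

$$
\boxed{\;K\equiv\frac{p_T|d_0|}{r_h}\le\frac M2+\frac{eBr_h}{2}\left(1+\frac{Z}{\cos\theta}\right).\;} \tag{4}
$$

The bound does not depend on the number of decays.

**Removing the bending.** The field only rotates momenta about the beam direction. Undo the rotation of each particle after $a_i$, rotating all of its descendants with it. This gives a momentum-conserving decay of $a_i$ in which $a_n$ has the same $p_T$.

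Let $\delta_i$ be the azimuth of $a_i$ relative to this rotated daughter, with $\delta_n=0$. By Eq. (3), $|\delta_i|\le\theta$, and every segment of the chain has transverse curvature $|\omega_i|\le\bar\omega$. At the $i$-th vertex, the direction of motion jumps by $\delta_{i+1}-\delta_i$.

Let $\Phi$ be the azimuth of the direction of motion minus $\delta_i$. It is continuous along the chain, and on the last segment it is the direction of the observed track. Let $\alpha$ be $\Phi$ minus the azimuth of the position vector. In terms of the transverse path length $s$,

$$
\frac{dr}{ds}=\cos(\alpha+\delta_i),\qquad \frac{d\alpha}{ds}=\omega_i-\frac{\sin(\alpha+\delta_i)}{r}. \tag{5}
$$

**Bounding the angle.** We claim that

$$
|\alpha|\le\theta+\psi(r). \tag{6}
$$

Increase $\bar\omega$ slightly, so that $|\omega_i|<\bar\omega$, and take the limit at the end. On the first arc $|\alpha+\delta_1|=\arcsin(|\omega_1|r/2)$, so Eq. (6) holds strictly.

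Suppose there is a first point of equality, say with $\alpha=\theta+\psi$. Using $d\psi/dr=\tan\psi/r$, the derivative from the left at that point satisfies

$$
\begin{aligned}
r\,\frac{d(\alpha-\psi)}{ds}&<2\sin\psi-\sin(\psi+\theta+\delta_i)-\tan\psi\,\cos(\psi+\theta+\delta_i)\\
&=\frac{\sin2\psi-\sin(2\psi+\theta+\delta_i)}{\cos\psi}\le0.
\end{aligned}
$$

The last step uses $0\le\theta+\delta_i\le2\theta$ and $2\psi+2\theta<\pi/2$. A negative derivative is impossible at a first approach from below. The case $\alpha=-\theta-\psi$ is the mirror image.

This proves Eq. (6). It also gives $|\alpha+\delta_i|<\pi/2$, so $r$ increases along the chain.

**Converting to the impact parameter.** On the last segment, Eq. (5) conserves $r\sin\alpha-\omega_nr^2/2$. At the extrapolated point of closest approach, $r=|d_0|$ and $|\sin\alpha|=1$. Hence

$$
|d_0|\le r_h|\sin\alpha|+\frac{eB\,r_h^2}{2p_T}
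$$

for a track of unit charge, with $\alpha$ evaluated at the hit. Eq. (6) gives $|\sin\alpha|\le\sin\theta+\cos\theta\sin\psi$, and Eq. (4) follows.

### 3.4 Event selection

The heaviest known particle with a measurable flight distance is the $B_c$ meson, so we set $M=6.28$ GeV [12]. We set $Z=2$ to include the $\Xi_{cc}^{++}$. Heavier states such as $\Upsilon$, $W$ and top decay on the beam line, and the chain starts with their products. Eq. (4) therefore covers bottom, charm, tau and strange decays, pion decays in flight, and all cascades among them. It holds for pile-up collisions too, since it involves only transverse quantities.

We model the ATLAS pixel barrel as four cylinders of radii

$$
(r_1,r_2,r_3,r_4)=(33.25,\ 50.5,\ 88.5,\ 122.5)\text{ mm},
$$

with $eB=0.6$ GeV/m. For $p_T>6$ GeV we have $\theta<0.56$ and $\psi(1.1\text{ m})<0.16$, so the hypothesis of Eq. (4) holds. Every such track with a pixel hit satisfies

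$$
K<3.27\text{ GeV}. \tag{7}
$$

This bound is nearly optimal. Without a field, the decay $B_c\to\mu\nu$ just inside a layer reaches $K=(m_{B_c}^2-m_\mu^2)/(2m_{B_c})=3.14$ GeV.

We call a muon *tagged* if its innermost hit lies in the pixel barrel and

$$
K>K_0=3.5\text{ GeV}.
$$

No correctly measured track from a decay cascade of known particles is tagged, at any luminosity and without any isolation requirement. A missed hit increases $r_h$ and only lowers $K$. The margin of 0.23 GeV is much larger than the typical momentum transfer from multiple scattering in the pixel layers. Eq. (7) does not cover cosmic rays, badly reconstructed tracks or hard interactions in material, to which we return in Sec. 5.2.

Our main selection is one tagged muon with $p_T>21$ GeV and $|d_0|>2$ mm. These are the offline thresholds used with the displaced-muon trigger in Ref. [4].

## 4 Signal acceptance

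A muon emitted outward at radius $r$ has $K=|k|\,r/r_h(r)$, where $r_h(r)$ is the next layer. A tagged muon with $p_T<58$ GeV has $|d_0|>K_0r_1/p_T>2$ mm automatically. We therefore obtain a lower bound by counting tagged muons with $p_T$ between $p_-=21$ GeV and $p_+=58$ GeV.

Raising $E_0$ rescales all muon momenta and leaves the geometry unchanged. The acceptance of the full selection is thus nondecreasing in $E_0$. We may use $E_0=19$ GeV for $\Delta m=20$ GeV and any $m_c\ge200$ GeV.

### 4.1 Momentum requirements

Let $\rho>0$ be the partner's transverse rapidity, defined by $P_T=m_c\sinh\rho$. For $E_0\le p_-$ we show that

$$
P\left(p_-<p_T<p_+,\ |k|>aE_0\right)\ge0.88\,(1-2a)_+\,T(\rho). \tag{8}
$$

Here the subscript $+$ denotes the positive part, and

$$
T(\rho)=\big[G(z_-)-G(z_+)\big]_+,\qquad z_-=\max\left(0.26,\frac{p_-e^{-\rho}}{E_0}\right),\qquad z_+=\min\left(0.75,\frac{p_+e^{-\rho}}{E_0}\right),
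$$

with $G(z)=0$ for $z\ge1$. We may assume $a<1/2$.

**Change of variables.** Let $p=p_T/E_0\ge1$, and let $y$ be the rapidity difference between muon and partner. Eq. (1) becomes

$$
dP=\frac{15}{2\pi}\,x(1-x)^2\,p\,dp\,d\varphi\,dy,\qquad x=p\,(\cosh\rho\cosh y-\sinh\rho\cos\varphi).
$$

Define

$$
z=pe^{-\rho},\qquad \xi_1=\sqrt{\frac{2p\sinh\rho}{1-z}}\,\sin\frac\varphi2,\qquad \xi_2=\sqrt{\frac{2p\cosh\rho}{1-z}}\,\sinh\frac y2.
$$

Then $x=z+(1-z)\xi^2$ with $\xi^2=\xi_1^2+\xi_2^2$. On the disc $\xi\le1$, the condition $p\ge1$ gives $\sin^2(\varphi/2)\le1/(1+e^\rho)<1/2$. The whole disc is therefore physical, and the muon moves outward. In the new variables,

$$
dP=\frac{30}{\pi}\,\frac{(1-z)^3}{\sqrt{1-e^{-4\rho}}}\left[z+(1-z)\xi^2\right](1-\xi^2)^2\,J\,dz\,d^2\xi,\qquad J=\frac1{\cos\frac\varphi2\cosh\frac y2}. \tag{9}
$$

**The cut on $k$.** With $t=2p\sin(\varphi/2)$ we have

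$$
t^2=\frac{4z(1-z)\,\xi_1^2}{1-e^{-2\rho}},\qquad \frac{k^2}{E_0^2}=t^2\left(1-\frac{t^2}{4p^2}\right).
$$

The second expression increases with $t^2$ for $|\varphi|<\pi/2$. At $t^2=a^2/(1-e^{-2\rho})$ it is at least $a^2$, provided that $a^2\le4z^2(1-e^{-2\rho})$. This condition holds for $0.26\le z\le0.75$, because $e^{-\rho}\le z$ and $4z^2(1-z^2)>1/4$ there.

In the same range $4z(1-z)\ge3/4$. Thus $|\xi_1|>2a/\sqrt3$ implies $|k|>aE_0$.

**Integration over the disc.** Convexity of $(1+w)^{-1/2}$ gives

$$
J\ge1+\frac12\left(\sin^2\frac\varphi2-\sinh^2\frac y2\right)\ge1+\frac{1-z}{4p\cosh\rho}\left(\xi_1^2-\xi_2^2\right).
$$

Over a region $|\xi_1|>c$ with a rotationally symmetric weight, the integral of $\xi_1^2-\xi_2^2$ is nonnegative. Indeed, it cancels where $|\xi_2|>c$, and the integrand is positive elsewhere. For a lower bound we may therefore replace both $J$ and the square root in Eq. (9) by one. The resulting density in $z$ is $\frac52(1-z)^3(1+3z)=-G'(z)$.

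At fixed $z$, the square bracket in Eq. (9) increases with $\xi$. So does the fraction of the circle of radius $\xi$ on which $|\xi_1|>c$. By Chebyshev's association inequality, dropping the bracket can only lower the conditional probability of $|\xi_1|>c$. With the remaining weight $(1-\xi^2)^2$, that probability is

$$
Q(c)=\frac{32}{5\pi}\int_c^1(1-w^2)^{5/2}\,dw.
$$

This function is convex, with $Q(1/3)=0.3807$ and $Q'(1/3)=-1.518$. Its tangent at $1/3$ gives

$$
Q(2a/\sqrt3)\ge0.886-1.753\,a\ge0.88\,(1-2a).
$$

Integrating over $z_-<z<z_+$ proves Eq. (8).

### 4.2 Decay radius

At fixed $\rho$, the decay radius is exponentially distributed with mean $\lambda=c\tau_c\sinh\rho$, independently of the muon momentum. Setting $a=K_0r_h/(E_0r)$ in Eq. (8), we find that the acceptance is at least $0.88\,T(\rho)R(\lambda)$, where

$$
R(\lambda)=\int_0^{r_4}\frac{dr}{\lambda}\,e^{-r/\lambda}\,h(r),\qquad h(r)=\left(1-\frac{b\,r_h(r)}{r}\right)_+,\qquad b=\frac{2K_0}{E_0}.
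$$

For $E_0=19$ GeV, let $H(r)=\int_0^rh$, with $h=0$ beyond $r_4$. The local minima of $H(r)-r/2$ lie at $r=2br_i=24.5,\ 37.2,\ 65.2,\ 90.3$ mm. There $H=3.76,\ 10.6,\ 24.6,\ 38.8$ mm, and $H(r_4)=57.3$ mm. Hence $H(r)\ge\frac12[\min(r,130\text{ mm})-17\text{ mm}]_+$. Integration by parts gives

$$
R(\lambda)\ge\frac12\left(e^{-17\text{ mm}/\lambda}-e^{-130\text{ mm}/\lambda}\right)\qquad(E_0=19\text{ GeV}). \tag{10}
$$

We also need $E_0=9.5$ GeV, which corresponds to $m_c=100$ GeV and $\Delta m=10$ GeV. Here $h$ is supported on the disjoint intervals $[br_i,r_i]$, and its integral over each is $(1-b+b\ln b)\,r_i=0.0381\,r_i$. We bound the exponential on each interval by its value at $r_i$. Jensen's inequality, with $\sum r_i^2/\sum r_i<90$ mm, then gives

$$
R(\lambda)\ge\frac{11.2\text{ mm}}{\lambda}\,e^{-90\text{ mm}/\lambda}\qquad(E_0=9.5\text{ GeV}). \tag{11}
$$

### 4.3 Production spectrum

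The distribution of $\rho$ can be bounded using only the total cross section $\sigma(m)$ as a function of mass. At leading order, vector-like fermions are produced with

$$
d\sigma=F(\hat s)\left(1+v^2+\frac{4m_c^2}{\hat s}\right)d\hat s\,dv.
$$

Here $v\ge0$ is the longitudinal speed in the partonic frame. The function $F\ge0$ contains the parton luminosities and couplings, and does not depend on $m_c$.

The transverse mass $m_T=m_c\cosh\rho$ obeys $4m_T^2=\hat s(1-v^2)$. The bracket is therefore at least $(1+m_c^2/m_T^2)(1-v^2)$.

For a particle of mass $m_T$, the same $v$ is its full speed. Its total cross section is $\int F\,(2v-\frac23v^3)\,d\hat s$, and the derivative of the last factor with respect to $v$ is $2(1-v^2)$. Comparing the two expressions at each $\hat s$ gives

$$
\frac{d\sigma}{dm_T}\ge\frac12\left(1+\frac{m_c^2}{m_T^2}\right)\left|\sigma'(m_T)\right| \tag{12}
$$

for any parton distributions. As in Ref. [3], we use leading-order kinematics with the NLO+NLL normalization.

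Combining Eqs. (8) and (12), the accepted cross section per partner is at least

$$
\Sigma=0.88\int d\rho\ I(\rho),\qquad I=W(\rho)\,T(\rho)\,R(c\tau_c\sinh\rho)\,D(m_c\cosh\rho), \tag{13}
$$

where $W=\frac12(1+\operatorname{sech}^2\rho)\tanh\rho$ and $D(m)=-m\,\sigma'(m)$.

## 5 Predictions for the LHC

### 5.1 Event yields with the displaced-muon trigger

The NLO+NLL cross sections for wino-like pairs at 13 TeV are 903, 190, 58.6, 9.50 and 0.62 fb at 200, 300, 400, 600 and 1000 GeV [13]. We represent them by

$$
\sigma(m)=13\text{ fb}\left(\frac{1\text{ TeV}}{m}\right)^3e^{-m/320\text{ GeV}},\qquad D(m)=\left(3+\frac{m}{320\text{ GeV}}\right)\sigma(m),
$$

which lies 1–8% below these values. At 220 GeV this gives 614 fb, less than the 903 fb used at that mass in Ref. [3].

For integrated luminosity $\mathcal L$, the bound on the event yield is

$$
N=2\,\mathcal B_\mu\,\epsilon\,\mathcal L\,\Sigma.
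$$

Double counting of events with two tagged muons affects this expression by less than 1%. The factor $\epsilon$ accounts for pseudorapidity coverage, trigger, reconstruction and identification. We assume $\epsilon=0.3$. For comparison, ATLAS quotes a displaced-muon trigger efficiency of 60–90% [4].

We evaluate Eq. (13) by hand with the trapezoidal rule in steps of 0.2, using Eqs. (10) and (11) and dropping the positive terms outside $0.6\le\rho\le1.8$. Tab. 1 lists every term. For points A and E, Simpson's rule agrees to within 1%.

| $\rho$ | 0.6 | 0.8 | 1.0 | 1.2 | 1.4 | 1.6 | 1.8 |
|---|---|---|---|---|---|---|---|
| $W$ | 0.460 | 0.518 | 0.541 | 0.544 | 0.538 | 0.530 | 0.522 |
| $T$, $E_0=19$ GeV | 0.037 | 0.104 | 0.191 | 0.289 | 0.386 | 0.375 | 0.311 |
| $T$, $E_0=9.5$ GeV | 0 | 0 | 0 | 0.017 | 0.070 | 0.149 | 0.243 |
| $I$, point A | 0.66 | 1.85 | 2.48 | 2.17 | 1.42 | 0.58 | 0.18 |
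| $I$, point B | 4.36 | 11.2 | 14.3 | 12.4 | 8.31 | 3.60 | 1.20 |
| $I$, point C | 0.84 | 1.53 | 1.44 | 0.94 | 0.47 | 0.15 | 0.03 |
| $I$, point D | 0 | 0 | 0 | 1.70 | 3.54 | 3.50 | 2.49 |
| $I$, point E | 0.108 | 0.243 | 0.259 | 0.177 | 0.087 | 0.025 | 0.005 |
| $I$, point F | 0.033 | 0.070 | 0.069 | 0.042 | 0.018 | 0.004 | 0.001 |
| $I$, point G | 0.000 | 0.001 | 0.017 | 0.071 | 0.150 | 0.161 | 0.112 |
| $I$, point H | 0.094 | 0.136 | 0.116 | 0.074 | 0.038 | 0.014 | 0.004 |

*Table 1. Ingredients of Eq. (13), with $I$ in fb. The points are defined in Tab. 2.*

| Point | $m_c$ [GeV] | $\Delta m$ [GeV] | $c\tau_c$ | $\mathcal B_\mu$ | $\Sigma$ [fb] | $\mathcal L$ [fb$^{-1}$] | $N$ |
|---|---|---|---|---|---|---|---|
| A | 324 | 20 | 2 cm | 0.11 | 1.64 | 140 | **15** |
| B | 220 | 20 | 3 cm | 0.084 | 9.7 | 140 | **68** |
| C | 380 | 20 | 9 cm | 0.11 | 0.95 | 56.3 | 3.5 |
| D | 100 | 10 | 9 cm | 0.11 | 1.98 | 56.3 | 7.3 |
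| E | 550 | 20 | 3 cm | 0.11 | 0.159 | 300 | 3.1 |
| F | 700 | 20 | 3 cm | 0.5 | 0.042 | 300 | 3.7 |
| G | 220 | 20 | 2 mm | 0.5 | 0.090 | 140 | 3.7 |
| H | 220 | 20 | 20 m | 0.5 | 0.084 | 140 | 3.5 |

*Table 2. Lower bounds on the signal yield, within the model of Sec. 2 and for $\epsilon=0.3$. Correctly measured standard-model decays contribute no events.*

If no background remains and no event is observed, a signal of three expected events is excluded at 95% C.L. Under this condition, Tab. 2 compares with previous results as follows.

- **Dark matter benchmarks (A, B).** The yields are 15 and 68 events, against 1.1 and 4.0 in Ref. [3] at the same luminosity. The trigger exists only in Run 3, but ATLAS has already analyzed 164 fb$^{-1}$ with it [5].
- **The ATLAS limits (C, D).** At the luminosity and lifetime of Ref. [4], the accessible splitting falls from 40 to 20 GeV at $m_c=380$ GeV, and from 17 to 10 GeV at $m_c=100$ GeV.
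- **Mass reach with 300 fb$^{-1}$ (E, F).** For $\Delta m=20$ GeV it is about 550 GeV for decays through a $W$ boson. For purely leptonic decays it exceeds 700 GeV, compared with 640 GeV in Ref. [3].
- **Lifetime reach (G, H).** For purely leptonic decays at 220 GeV, the range is 2 mm to 20 m. The upper end is twenty times that of Ref. [3]. Our bound does not reach their lower end of 1 mm.

The lifetimes between G and H are covered as well. Every term in the sum increases with $c\tau_c$ below 18 mm and decreases above 88 mm, and in between $R>0.1$ at all nodes.

We have left out electrons, decays outside the pixel detector and the larger cross section at 13.6 TeV. We have also left out production of $\chi^\pm$ with the neutral triplet state, which would roughly double the single-muon yields.

### 5.2 Instrumental backgrounds and a monojet selection

We cannot calculate the rates of cosmic rays, fake tracks and material interactions in the single-muon sample, and they should not be presumed negligible. Points C to H require that these backgrounds be almost entirely removed. Points A and B are more tolerant. The approximate exclusion criterion $N>2\sqrt{N_b}$ allows a known background $N_b$ of about 55 and 1100 events, respectively.

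Several handles remain unused. Cosmic and fake muons populate impact parameters of 100 mm and beyond [5], whereas the signal has a pixel hit and satisfies $K\le E_0$. The second partner also decays, usually into displaced tracks if $c\tau_c$ is a few centimeters.

Because Eq. (7) holds down to 6 GeV, the tag can also be applied to events triggered by missing momentum. This strongly suppresses backgrounds unrelated to the hard collision. We estimate the yield from the ATLAS monojet preselection of Ref. [14], with its lepton veto lifted for the tagged muon.

For 400 GeV winos, Tabs. 1 and 2 of that paper give 579 events in 36.1 fb$^{-1}$. About one third of wino events contain two charged partners, so the partner cross section is 21 fb. At $c\tau_c=60$ mm, a fraction 0.07 of the partners decay at radii between 122.5 and 295 mm and pass further fiducial cuts. For the lifetime-independent variable $X=r/c\tau_c$, this implies $P(2.04<X<4.92)\ge0.07$.

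Now take $\Delta m=20$ GeV and $c\tau_c=20$ mm. An outgoing muon with $|k|>0.323\,E_0$ has $p_T>6$ GeV and is tagged for any decay radius between 19 and 122.5 mm. By Eq. (2), the condition on $k$ has probability 0.31.

Write $q=1/\sinh\rho$. At fixed $k$, the remaining rest-frame direction is uniform on a circle, and the muon is outgoing whenever its cosine to the transverse boost exceeds $-\tanh\rho$. This has probability

$$
1-\frac{\arctan q}{\pi}\ge e^{-q/3},
$$

where the inequality follows by taking logarithmic derivatives and using $(\pi-\arctan q)(1+q^2)\ge3$.

Since $X$ has density $qe^{-qX}$, the factor $e^{-q/3}$ shifts the accepted window by $1/3$. The tag probability is thus at least $0.31\,P(1.29<X<6.45)$.

After averaging over $\rho$, the density of $X$ is still convex. Its mean over $[1.29,5.67]$ is therefore at least its mean over the concentric interval $[2.04,4.92]$. The tag probability is at least

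$$
0.31\times0.07\times\frac{4.38}{2.88}=0.033.
$$

With $\mathcal B_\mu=0.11$ and $\epsilon=0.3$, this gives about 3.3 events in 140 fb$^{-1}$ at $m_c=400$ GeV. This figure is an estimate. It ignores the effect of the soft decay products on the missing momentum, as well as the higher trigger thresholds later in Run 2.

The same preselection kept $2.7\times10^6$ data events [14], or about $10^7$ when scaled to 140 fb$^{-1}$. At 25 ns per event, this amounts to 0.26 s of live time. Even the sea-level flux of one muon per cm$^2$ per minute [12] would send only about nine cosmic rays through a $25\times80$ cm$^2$ pixel barrel in that time. The 97.5% veto of Ref. [5] leaves about 0.2 of them, before any shielding by rock. Fake muons and material interactions in this sample must still be measured.

## 6 Conclusions and outlook

We have shown that displaced tracks from standard-model decays have a kinematic endpoint in $p_T|d_0|/r_h$. It lies at half the mass of the heaviest long-lived ancestor, plus a small magnetic correction, for cascades of any length. A cut above it eliminates the HF background from correctly measured tracks, with no need for a second lepton, isolation or a model of $b$-hadron production.

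Compressed dark sectors populate the region beyond the endpoint, and we have bounded their rate there analytically. Within our signal model, the yield for both dark matter benchmarks of Ref. [3] rises by more than an order of magnitude. The projected reach extends beyond the present ATLAS limits in both mass and mass splitting. Turning these projections into limits requires a measurement of the efficiency and of the instrumental backgrounds.

The tag uses only the parameters and hit pattern of one track, so it could be evaluated in a high-level trigger. It would then remove the part of the displaced-muon rate that comes from genuine decays. This may allow thresholds below 20 GeV, where most of the signal lies.

## References

[1] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[2] R. T. D'Agnolo, D. Pappadopulo and J. T. Ruderman, arXiv:1705.08450; M. Garny, J. Heisig, B. Lülf and S. Vogl, arXiv:1705.09292.

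[3] F. Blekman, N. Desai, A. Filimonova, A. R. Sahasransu and S. Westhoff, *Soft displaced leptons at the LHC*, arXiv:2007.03708.

[4] ATLAS Collaboration, Phys. Rev. D 112 (2025) 012016, arXiv:2410.16835.

[5] ATLAS Collaboration, Phys. Lett. B 878 (2026) 140509, arXiv:2603.01991.

[6] CHORUS Collaboration, arXiv:hep-ex/9807024.

[7] DONUT Collaboration, arXiv:0711.0728.

[8] A. Filimonova and S. Westhoff, arXiv:1812.04628.

[9] CMS Collaboration, arXiv:2110.04809.

[10] CMS Collaboration, JHEP 05 (2026) 191, arXiv:2511.08212.

[11] G. Alguero, G. Bélanger, S. Kraml and A. Pukhov, arXiv:2207.10536.

[12] Particle Data Group, S. Navas et al., Phys. Rev. D 110 (2024) 030001.

[13] B. Fuks, M. Klasen, D. R. Lamprea and M. Rothering, arXiv:1207.2159 and arXiv:1304.0790, as tabulated by the LHC SUSY Cross Section Working Group.

[14] ATLAS Collaboration, JHEP 06 (2018) 022, arXiv:1712.02118.
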